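\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Din}{D_{\mathrm{in}}}
\newcommand{\Dex}{D_{\mathrm{ex}}}
\newcommand{\ffint}{\fint\!\!\fint}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Loewner energy of Minkowski sums]{On the Loewner Energy of Minkowski Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
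We show that the Loewner energy of the Minkowski sum of two planar convex bodies is at most the larger of their two energies. Along the way, we strengthen the Brunn--Minkowski inequality for the logarithmic capacity by a Dirichlet energy factor and determine the best exponent of that factor.
\end{abstract}
\maketitle

\section{Introduction}
Let $\bbD\subset\bbC$ be the open unit disc, $B$ its closure, and $\bbD^*=\{|z|>1\}\cup\{\infty\}$. Write $\cK$ for the class of convex bodies in $\bbC$, that is, compact convex sets with interior points. Those with $C^\infty$ boundary and positive curvature form the subclass $\cK^\infty_+$. The Minkowski sum of $K,L\in\cK$ is $K+L=\{x+y: x\in K,\ y\in L\}$, and the two bodies are homothetic if $L=aK+x$ for some $a>0$ and $x\in\bbC$.

Given $K\in\cK$, choose conformal maps
\[
f:\bbD\to\operatorname{int}K,\qquad g:\bbD^*\to(\bbC\cup\{\infty\})\setminus K
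\]
with $f'(0)>0$, $g(\infty)=\infty$ and $g'(\infty)>0$. The number $\capa(K)=g'(\infty)$ is the logarithmic capacity of $K$. With $dA$ the area element, set
\[
\Din(f)=\frac1\pi\int_{\bbD}\Big|\frac{f''}{f'}\Big|^2dA,\qquad
\Dex(K)=\frac1\pi\int_{\bbD^*}\Big|\frac{g''}{g'}\Big|^2dA.
\]
The \emph{Loewner energy} of the curve $\partial K$ is
\begin{equation}\label{def I}
I(K)=\Din(f)+\Dex(K)+4\log\frac{f'(0)}{g'(\infty)}\in[0,\infty].
\end{equation}
The energy of a Jordan curve was defined by Rohde and Wang \cite{RW21} through the Loewner driving function. Wang \cite{Wan19} proved that it is given by \eqref{def I}, which is, up to a factor $\pi$, the universal Liouville action of Takhtajan and Teo \cite{TT06}. It does not depend on the choice of $f$, is invariant under similarities, vanishes only for circles, and is finite exactly for Weil--Petersson curves.

We split \eqref{def I} into an interior and an exterior part. For $\lambda\ge0$, define
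\[
P(K)=f'(0)\,e^{\Din(f)/4},\qquad C_\lambda(K)=\capa(K)\,e^{-\lambda\Dex(K)},
\]
where $C_0=\capa$. Like $I$, the functional $P$ is independent of the choice of $f$. Both $P$ and $C_\lambda$ are invariant under isometries, homogeneous of degree one, and equal to $1$ at $B$. Moreover,
\begin{equation}\label{ratio}
e^{I(K)/4}=\frac{P(K)}{C_{1/4}(K)}.
\end{equation}

\begin{remark}
For $K\in\cK^\infty_+$, the Polyakov--Alvarez formula (see \cite{OPS88}) gives
\[
P(K)=\Big(\frac{\det\Delta_B}{\det\Delta_K}\Big)^3,
\]
where $\det\Delta_K$ is the zeta-regularized determinant of the Dirichlet Laplacian.
\end{remark}

Many functionals of potential theory obey an inequality of Brunn--Minkowski type. Pommerenke \cite{Pom59} proved that
\begin{equation}\label{Pom}
\capa(K+L)\ge\capa(K)+\capa(L)\qquad\forall K,L\in\cK;
\end{equation}
see also \cite{Bor84,CC05}. The corresponding results for the first Dirichlet eigenvalue and the torsional rigidity are due to Brascamp and Lieb \cite{BL76} and Borell \cite{Bor85}, and \cite{Col05} gives an overview. For the Loewner energy, Viklund and Wang \cite{VW20} proved subadditivity under isometric welding and monotonicity along equipotentials. Those two operations are defined by conformal maps. Minkowski addition has no such description, and we are led to the following problem.

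\begin{question}
Does the Loewner energy obey an inequality of Brunn--Minkowski type? In particular, can it increase when a convex body is replaced by a parallel body or by a Minkowski symmetral?
\end{question}

We know of no earlier answer, nor of a published conjecture on this point. Since $I$ is scale invariant, the natural form of such an inequality is that the sublevel sets of $I$ are closed under addition. This is our main result.

\begin{thm}\label{thm 1}
For all $K,L\in\cK$,
\begin{equation}\label{main}
I(K+L)\le\max\{I(K),I(L)\}.
\end{equation}
More precisely, if both energies are finite, then
\begin{equation}\label{main 2}
e^{I(K+L)/4}\le\tau e^{I(K)/4}+(1-\tau)e^{I(L)/4},\qquad
\tau=\frac{C_{1/4}(K)}{C_{1/4}(K)+C_{1/4}(L)}.
\end{equation}
For $K,L\in\cK^\infty_+$, equality holds in \eqref{main} or in \eqref{main 2} if and only if $K$ and $L$ are homothetic.
\end{thm}

The reason is that the numerator and the denominator in \eqref{ratio} satisfy opposite inequalities.

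\begin{thm}\label{thm 2}
Let $K,L\in\cK$ and $0\le\lambda\le1$. Then
\begin{align}
P(K+L)&\le P(K)+P(L),\label{ineq P}\\
C_\lambda(K+L)&\ge C_\lambda(K)+C_\lambda(L).\label{ineq C}
\end{align}
For $K,L\in\cK^\infty_+$, equality holds in either inequality if and only if $K$ and $L$ are homothetic. For each $\lambda>1$, there are bodies for which \eqref{ineq C} fails.
\end{thm}

The case $\lambda=0$ of \eqref{ineq C} is \eqref{Pom}. The consequences for parallel bodies and symmetrals are collected in Corollary~\ref{cor 1}. We do not decide the stronger question of whether $I$ is a convex function on bodies of a fixed perimeter.

\section{\texorpdfstring{Case $\lambda\in[0,1]$: The inequalities}{Case lambda in [0,1]: The inequalities}}

\subsection{The boundary correspondence}
We treat the two conformal maps together. Put
\[
(s,F,R)=(-1,f,f'(0))\qquad\text{or}\qquad(s,F,R)=(1,g,g'(\infty)),
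\]
and call $0$, respectively $\infty$, the center of the domain of $F$. The symbol $\fint$ denotes the mean over an interval of length $2\pi$. The argument of a function of an angle is often written as a subscript.

Let $K\in\cK^\infty_+$, and let $X(\alpha)$ be the point of $\partial K$ with outer normal $e^{i\alpha}$. Then $X'=i\rho e^{i\alpha}$, where $\rho>0$ is the radius of curvature. The function $\rho$ determines $K$ up to translation, and both $X$ and $\rho$ are additive under Minkowski addition \cite[Sec.~2.5]{Sch14}. By the Kellogg--Warschawski theorem \cite[Ch.~3]{Pom92}, $F$ extends smoothly to the unit circle with $F'\ne0$. Hence there is an increasing diffeomorphism $\theta$ of $\bbR$, with $\theta(\alpha+2\pi)=\theta(\alpha)+2\pi$, such that $w=e^{i\theta}$ satisfies $F(w)=X$. Differentiating gives
\begin{equation}\label{corr}
F'(w)\,w'=i\rho e^{i\alpha}.
\end{equation}
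Define
\[
U(\alpha)=\fint\log|w_\alpha-w_\beta|\,d\beta,\qquad J=\fint U\,d\alpha.
\]
The first lemma is the classical Schwarz--Christoffel representation of a convex curve.

\begin{lemma}\label{lem 1}
We have
\begin{equation}\label{SC}
F'(z)=R\exp\Big(2s\fint\log\big(1-(w_\beta/z)^s\big)\,d\beta\Big).
\end{equation}
Consequently,
\begin{equation}\label{rho}
\rho=R\,\theta'e^{2sU},\qquad\frac1\pi\int\Big|\frac{F''}{F'}\Big|^2dA=-4J.
\end{equation}
Thus $P(K)=Re^{-J}$ if $s=-1$. If $s=1$, then $C_\lambda(K)=Re^{4\lambda J}$ and $\fint w\,d\alpha=0$.
\end{lemma}
\begin{proof}
By \eqref{corr}, $\arg F'(w)=\alpha-\theta$ modulo $2\pi$. So the holomorphic function $1+zF''/F'$ has real part $d\alpha/d\theta$ on the circle. It equals $1$ at the center, and the Herglotz formula yields
\[
1+\frac{zF''(z)}{F'(z)}=\fint\frac{1+(w_\beta/z)^s}{1-(w_\beta/z)^s}\,d\beta.
\]
Integration gives \eqref{SC}. Taking absolute values in \eqref{corr}, we get the formula for $\rho$. With $p_k=\fint w^{sk}d\alpha$, equation \eqref{SC} reads
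\[
\log F'(z)=\log R-2s\sum_{k\ge1}\frac{p_k}{k}z^{-sk}.
\]
Therefore the normalized Dirichlet integral in \eqref{rho} is $4\sum_k|p_k|^2/k$. This equals $-4J$, since $\log|1-e^{ix}|=-\sum_k\cos(kx)/k$. Finally, the Laurent series of $g'$ has no term in $1/z$, so $p_1=0$ when $s=1$.
\end{proof}

Put $\kappa_{\alpha\beta}=\frac12\cot\frac{\theta_\alpha-\theta_\beta}{2}$. For a smooth $2\pi$-periodic real function $u$, let
\[
Q[u](\alpha,\beta)=(u_\alpha-u_\beta)\,\kappa_{\alpha\beta}.
\]
This is the derivative of $\log|w_\alpha-w_\beta|$ when $\theta$ is varied in the direction $u$. It is symmetric and extends smoothly to the diagonal, where it equals $u'/\theta'$. For $b\in\bbR$, define the function
\[
\Lambda(b,u)=b+\frac{u'}{\theta'}+2s\fint Q[u](\cdot,\beta)\,d\beta.
\]
It is the derivative of $\log(R\theta'e^{2sU})$ when $(\log R,\theta)$ is varied in the direction $(b,u)$. Here and below, we may differentiate under the integral sign because $\log|w_\alpha-w_\beta|-\log|e^{i\alpha}-e^{i\beta}|$ is smooth in $\alpha$, $\beta$ and the parameter of the variation.

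\begin{lemma}\label{lem 2}
Suppose $\Lambda(b,u)=0$.
\begin{enumerate}
\item If $s=-1$, then $b=\ffint Q[u]$.
\item If $s=1$, then $b=0$ and $Q[u]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting a constant, we may assume $\fint u=0$. For small $\epsilon$, let $G_\epsilon$ be the right-hand side of \eqref{SC} formed with $Re^{\epsilon b}$ and $\theta^\epsilon=\theta+\epsilon u$ in place of $R$ and $\theta$. Let $\rho^\epsilon$ be obtained in the same way from the first formula in \eqref{rho}, and put $w^\epsilon=e^{i\theta^\epsilon}$. The image of $d\beta$ under $w^\epsilon$ has a smooth density, so $G_\epsilon(z)$ is smooth in $(\epsilon,z)$ up to the circle.

For $0<x<2\pi$ we have $\im\log(1-e^{isx})=s(x-\pi)/2$. Integrating over $\beta\in(\alpha,\alpha+2\pi)$, we find
\[
\arg G_\epsilon(w^\epsilon_\alpha)=\alpha-\theta^\epsilon_\alpha+\fint(\theta^\epsilon_\beta-\beta)\,d\beta.
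\]
The last term does not depend on $\epsilon$. By \eqref{corr}, it is a multiple of $2\pi$. Hence
\[
G_\epsilon(w^\epsilon)\,(w^\epsilon)'=i\rho^\epsilon e^{i\alpha}.
\]
At $\epsilon=0$, the derivative of the right-hand side vanishes by hypothesis. With $H=\partial_\epsilon G_\epsilon|_{\epsilon=0}$, this says
\[
H(w)\,w'+\big(iuwF'(w)\big)'=0.
\]
In particular, $\oint H\,dz=0$. So $H$ has a single-valued primitive $\Phi$, and we can choose it with $\Phi(w)=-iuwF'(w)$. The function
\[
h(z)=\frac{i\,\Phi(z)}{zF'(z)}
\]
then has the real boundary values $h(w)=u$.

If $s=1$, then $H(\infty)=bR$, so $h$ is holomorphic in $\bbD^*$ with $h(\infty)=ib$. A holomorphic function with real boundary values is a real constant. Thus $b=0$ and $u=0$.

If $s=-1$, then $h$ is holomorphic in $\bbD$ except for at most a simple pole at $0$. By reflection, $u$ is a linear combination of $1$, $\cos\theta$ and $\sin\theta$. For each of these three functions, the addition formulas give
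\[
Q[u](\alpha,\beta)=\frac12\Big(\frac{u'_\alpha}{\theta'_\alpha}+\frac{u'_\beta}{\theta'_\beta}\Big).
\]
Therefore $0=\Lambda(b,u)=b-\fint u'/\theta'=b-\ffint Q[u]$.
\end{proof}

For a smooth periodic real function $v$, we use the notation
\begin{gather*}
q=Q[v],\qquad q_0=\frac{v'}{\theta'},\qquad r_\alpha=\fint q(\alpha,\beta)\,d\beta,\qquad m=\fint r,\\
V=\frac12\ffint(v_\alpha-v_\beta)^2,\qquad
E_\alpha=\fint\Big(q(\alpha,\beta)^2+\frac{(v_\alpha-v_\beta)^2}{4}\Big)d\beta,\\
N_\alpha=\fint(v_\alpha-v_\beta)\,q(\alpha,\beta)\,d\beta.
\end{gather*}
The function $N$ is modeled on the polygonal case. The side lengths of a Schwarz--Christoffel polygon satisfy the Euler--Poisson--Darboux equations in the prevertices, and so are affine coordinates for an explicit flat connection; see \cite{CHL05}. Our $N$ is a continuous version of the Christoffel symbols of that connection. All we need about it is the next lemma.

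\begin{lemma}\label{lem 3}
We have
\[
\frac{N'}{\theta'}=2q_0r-E,\qquad\fint Q[N](\cdot,\beta)\,d\beta=r^2-\frac V4.
\]
\end{lemma}
\begin{proof}
The integrand in the definition of $N$ is the smooth function $(v_\alpha-v_\beta)^2\kappa_{\alpha\beta}$. The derivative of $\frac12\cot\frac x2$ is $-\big(\frac12\cot\frac x2\big)^2-\frac14$, and the first identity follows.

For the second, fix $\alpha$ and write $x=v_\alpha-v_\beta$, $y=v_\alpha-v_\gamma$. Then
\[
\fint Q[N](\alpha,\beta)\,d\beta
=\ffint\kappa_{\alpha\beta}\big(y^2\kappa_{\alpha\gamma}-(x-y)^2\kappa_{\beta\gamma}\big)\,d\beta\,d\gamma.
\]
The expression in parentheses is smooth and vanishes at $\beta=\alpha$, so the integrand is bounded. We may replace it by its symmetrization in $\beta$ and $\gamma$, which is
\[
\frac{x^2+y^2}{2}\,\kappa_{\alpha\beta}\kappa_{\alpha\gamma}
-\frac{(x-y)^2}{2}\,\kappa_{\beta\gamma}(\kappa_{\alpha\beta}-\kappa_{\alpha\gamma}).
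\]
The subtraction formula for the cotangent gives
\[
\kappa_{\beta\gamma}(\kappa_{\alpha\beta}-\kappa_{\alpha\gamma})=\kappa_{\alpha\beta}\kappa_{\alpha\gamma}+\tfrac14.
\]
Hence the symmetrized integrand is $q(\alpha,\beta)q(\alpha,\gamma)-\frac18(v_\beta-v_\gamma)^2$, whose mean is $r_\alpha^2-V/4$.
\end{proof}

\subsection{The second variation}
Let $K,L\in\cK^\infty_+$, translated so that the origin is an interior point of both, and put
\[
K_t=(1-t)K+tL,\qquad0\le t\le1.
\]
Normalize the interior maps by $f_t(0)=0$. The boundary of $K_t$ varies smoothly with $t$. By elliptic regularity, so do the interior and exterior Green functions, up to the boundary, and hence so do $R$ and $\theta$. A dot denotes the derivative in $t$. We set
\[
c=\dot R/R,\qquad v=\dot\theta,
\]
and form $q,q_0,r,m,V,E,N$ with this $v$. Let
\[
\tilde q(\alpha,\beta)=q(\alpha,\beta)-r_\alpha-r_\beta+m,
\]
so that
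\begin{equation}\label{tilde}
\ffint\tilde q^{\,2}=\ffint q^2-2\fint r^2+m^2.
\end{equation}

\begin{lemma}\label{lem 4}
Along $K_t$ we have, with $s=-1$ and $s=1$ respectively,
\begin{align}
\frac{\ddot P}{P}&=\ffint\tilde q^{\,2},\label{second P}\\
\frac{\ddot C_\lambda}{C_\lambda}&=-V-4\lambda\Big(\ffint\tilde q^{\,2}-m^2\Big)-16\lambda\Big(\fint r^2-\lambda m^2\Big).\label{second C}
\end{align}
\end{lemma}
\begin{proof}
Differentiating the definitions gives
\begin{equation}\label{dots}
\dot q_0=\frac{\ddot\theta'}{\theta'}-q_0^2,\qquad
\dot q=Q[\ddot\theta]-q^2-\frac{(v_\alpha-v_\beta)^2}{4}.
\end{equation}
By \eqref{rho},
\begin{equation}\label{first}
\frac{\dot\rho}{\rho}=c+q_0+2sr.
\end{equation}
The radius of curvature is an affine function of $t$. Therefore
\begin{align*}
0=\frac{\ddot\rho}{\rho}&=\Lambda(\dot c,\ddot\theta)-q_0^2-2sE+(c+q_0+2sr)^2\\
&=\Lambda(\dot c,\ddot\theta)+c^2+(2cq_0+4scr)+(4sq_0r-2sE+4r^2).
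\end{align*}
The first bracket is $\Lambda(0,2cv)$. By Lemma~\ref{lem 3}, the second is $\Lambda(0,2sN)+V$. Since $\dot c+c^2=\ddot R/R$, we conclude that $\Lambda(b,u)=0$ for
\[
b=\frac{\ddot R}{R}+V,\qquad u=\ddot\theta+2cv+2sN.
\]

Next, $\dot J=m$. By \eqref{dots} and Lemma~\ref{lem 3},
\begin{align*}
\ddot J&=\ffint Q[\ddot\theta]-\ffint q^2-\frac V2\\
&=\ffint Q[u]-2cm-2s\fint r^2-\ffint q^2+\frac{s-1}{2}\,V.
\end{align*}

Let $s=-1$. Then $P=Re^{-J}$, and $b=\ffint Q[u]$ by Lemma~\ref{lem 2}. Thus
\[
\frac{\ddot P}{P}=b-V-2cm+m^2-\ddot J=\ffint q^2-2\fint r^2+m^2.
\]
By \eqref{tilde}, this is \eqref{second P}.

Let $s=1$. Then $C_\lambda=Re^{4\lambda J}$, while $b=0$ and $Q[u]=0$ by Lemma~\ref{lem 2}. Thus
\begin{align*}
\frac{\ddot C_\lambda}{C_\lambda}&=-V+8\lambda cm+16\lambda^2m^2+4\lambda\ddot J\\
&=-V-4\lambda\Big(\ffint q^2+2\fint r^2-4\lambda m^2\Big).
\end{align*}
Eliminating $\ffint q^2$ by means of \eqref{tilde} gives \eqref{second C}.
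\end{proof}

To reach the endpoint $\lambda=1$, we use the relation $\fint w=0$.

\begin{lemma}\label{lem 5}
If $s=1$, then $\ffint\tilde q^{\,2}\ge m^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem 1}, both $\sin(\theta_\alpha-\theta_\beta)$ and $\cos(\theta_\alpha-\theta_\beta)$ have mean zero in each variable separately. Since $(1-\cos x)\cot\frac x2=\sin x$, we get
\[
\ffint q\,\big(1-\cos(\theta_\alpha-\theta_\beta)\big)=\frac12\ffint(v_\alpha-v_\beta)\sin(\theta_\alpha-\theta_\beta)=0.
\]
Hence
\[
m=\ffint q\cos(\theta_\alpha-\theta_\beta)=\ffint\tilde q\cos(\theta_\alpha-\theta_\beta),
\]
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We also have $\fint r^2\ge m^2$. So for $0\le\lambda\le1$, Lemmas~\ref{lem 4} and~\ref{lem 5} give
\begin{equation}\label{signs}
\ddot P\ge0,\qquad\ddot C_\lambda\le-VC_\lambda\le0.
\end{equation}
Comparing the values at $t=0,\frac12,1$ and using homogeneity, we obtain \eqref{ineq P} and \eqref{ineq C} in the class $\cK^\infty_+$.

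We turn to equality. Homothetic bodies give equality by homogeneity. If equality holds in \eqref{ineq P}, then the convex function $P(K_t)$ is affine, so $\tilde q=0$ by \eqref{second P}. On the diagonal this reads $q_0-2r=-m$, and \eqref{first} shows that $\dot\rho/\rho=c-m$ is independent of $\alpha$. If equality holds in \eqref{ineq C}, then $V=0$ by \eqref{signs}. In that case $v$ is constant in $\alpha$, so $q=0$ and $\dot\rho/\rho=c$. In both cases the radii of curvature of $K$ and $L$ are proportional, which means that the bodies are homothetic.

\subsection{General convex bodies}
Suppose $K_j\to K$ in $\cK$ in the Hausdorff metric, and normalize the interior maps at a common interior point. By Carath\'eodory's kernel theorem \cite[Ch.~1]{Pom92}, the interior and exterior maps converge locally uniformly. Fatou's lemma then gives, for every $\lambda\ge0$,
\begin{equation}\label{semi}
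P(K)\le\liminf_jP(K_j),\qquad C_\lambda(K)\ge\limsup_jC_\lambda(K_j).
\end{equation}

For $K\in\cK$ and $0<a<1$, let $K_a$ and $K^a$ be the regions bounded by $f(\{|z|=a\})$ and $g(\{|z|=1/a\})$. For the conformal maps of a convex curve, the functions $\re(1+zf''/f')$ and $\re(1+zg''/g')$ are positive. Hence $K_a,K^a\in\cK^\infty_+$, and both tend to $K$ as $a\to1$. The maps $f(az)$ and $g(z/a)$ show that
\[
P(K_a)\le P(K),\qquad C_\lambda(K^a)\ge C_\lambda(K).
\]
Now apply \eqref{ineq P} to $K_a,L_a$ and \eqref{ineq C} to $K^a,L^a$, and let $a\to1$ using \eqref{semi}. This proves Theorem~\ref{thm 2}, apart from the assertion about $\lambda>1$, which is the subject of Section~\ref{sec 3}.

\begin{proof}[Proof of Theorem~\ref{thm 1}]
We may assume that $I(K)$ and $I(L)$ are finite. Then $P$ and $C_{1/4}$ are finite and positive at $K$ and $L$. By \eqref{ratio}, \eqref{ineq P} and \eqref{ineq C},
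\[
e^{I(K+L)/4}\le\frac{P(K)+P(L)}{C_{1/4}(K)+C_{1/4}(L)}=\tau e^{I(K)/4}+(1-\tau)e^{I(L)/4}.
\]
This is \eqref{main 2}, and it implies \eqref{main}. Equality in either of them forces equality in \eqref{ineq P}, so bodies in $\cK^\infty_+$ must then be homothetic. The converse follows from the invariance of $I$ under similarities.
\end{proof}

For a probability measure $\mu$ on $O(2)$, let $K_\mu$ be the body whose support function is the $\mu$-average of the support functions of $\Theta K$, $\Theta\in O(2)$. Examples are the central symmetral $\frac12(K-K)$ and the Minkowski symmetrals in lines through the origin.

\begin{cor}\label{cor 1}
Let $K\in\cK$.
\begin{enumerate}
\item The function $\epsilon\mapsto I(K+\epsilon B)$ is non-increasing on $[0,\infty)$. For $\epsilon>0$,
\[
I(K+\epsilon B)\le4\log\frac{P(K)+\epsilon}{C_{1/4}(K)+\epsilon}.
\]
\item For every $\mu$, we have $I(K_\mu)\le I(K)$.
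\item If $K=L+\epsilon B$ for a compact convex set $L$ and some $\epsilon>0$, then
\[
\Dex(K)\le\log\frac{\capa(K)}{\epsilon}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply \eqref{main} to $K+\epsilon B$ and $\delta B$, recalling that $I(\delta B)=0$. The explicit bound follows from \eqref{ratio} and Theorem~\ref{thm 2}.

If $\mu$ has finite support, then Theorem~\ref{thm 2} gives $P(K_\mu)\le P(K)$ and $C_{1/4}(K_\mu)\ge C_{1/4}(K)$. Weak approximation and \eqref{semi} extend both inequalities to every $\mu$, and (2) follows from \eqref{ratio}.

For (3), write $K=(L+\delta B)+(\epsilon-\delta)B$ with $0<\delta<\epsilon$. By \eqref{ineq C} we have $C_1(K)\ge\epsilon-\delta$. Now let $\delta\to0$.
\end{proof}

\begin{remark}
If $\mu$ is the Haar measure, then $K_\mu$ is a disc with the same perimeter as $K$. The proof of (2) then gives $P(K)\ge\per(K)/2\pi$. For convex domains, this recovers the theorem of Osgood, Phillips and Sarnak \cite{OPS88} that the disc maximizes $\det\Delta$ for a given boundary length.
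\end{remark}

\section{\texorpdfstring{Case $\lambda>1$: Failure of the exterior inequality}{Case lambda > 1: Failure of the exterior inequality}}\label{sec 3}
For $\lambda>1$, the last bracket in \eqref{second C} is no longer controlled by the inequality $\fint r^2\ge m^2$. The following example shows that \eqref{ineq C} is then false.

\textbf{Example:} For $0<\epsilon<1$, let
\[
S_\epsilon=[-1,1]+\epsilon B.
\]
Below, $A_1,A_2,\dots$ denote absolute positive constants.

The curve $\partial S_\epsilon$ is of class $C^1$. By Lindel\"of's theorem \cite[Ch.~3]{Pom92}, $\arg g'$ is continuous up to the circle. Its boundary values are $\alpha(\theta)-\theta$, where $\alpha(\theta)$ is the non-decreasing angle of the outer normal at $g(e^{i\theta})$. Let $\sigma$ be the probability measure $d\alpha(\theta)/2\pi$ on the unit circle. Comparing Fourier coefficients, as in Lemma~\ref{lem 1}, we obtain
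\[
\Dex(S_\epsilon)=4\sum_{k\ge1}\frac1k\Big|\int z^k\,d\sigma\Big|^2
=4\iint\log\frac1{|z-z'|}\,d\sigma(z)\,d\sigma(z').
\]

The measure $\sigma$ is carried by the two arcs that $g$ maps onto the semicircular ends of $S_\epsilon$, and each arc has mass $\frac12$. Each end lies in a disc of radius $\epsilon$, while $S_\epsilon$ is a continuum of diameter at least $2$. By Beurling's projection estimate \cite[Ch.~III]{GM05}, its harmonic measure at infinity is at most $A_1\sqrt\epsilon$. Hence the two arcs have length at most $2\pi A_1\sqrt\epsilon$.

The pairs $(z,z')$ that lie on the same arc have $\sigma\otimes\sigma$-measure $\frac12$, and $|z-z'|\le2$ for all other pairs. Therefore
\begin{equation}\label{lower}
\Dex(S_\epsilon)\ge\log\frac1\epsilon-A_2.
\end{equation}
Since $\capa(S_\epsilon)\le2$, it follows that
\[
C_\lambda(S_\epsilon)\le2e^{\lambda A_2}\epsilon^\lambda.
\]
On the other hand, $S_\epsilon=S_{\epsilon/2}+\frac\epsilon2B$, so \eqref{ineq C} would give $C_\lambda(S_\epsilon)\ge\epsilon/2$. For $\lambda>1$ and small $\epsilon$, these two bounds contradict each other. This completes the proof of Theorem~\ref{thm 2}.

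The approximation argument of Section~2.3 is valid for every $\lambda\ge0$. So for $\lambda>1$, inequality \eqref{ineq C} fails within $\cK^\infty_+$ as well. Finally, \eqref{lower} shows that Corollary~\ref{cor 1}(3) is sharp up to an additive constant.

\end{document}
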